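\documentclass[11pt, reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\M}{\operatorname{M}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\GF}{\operatorname{GF}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Byun's formula for nonintersecting paths]{A proof by elimination of Byun's formula for nonintersecting paths with free ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Byun expressed the square of the signed generating function of nonintersecting paths with free ending points as a single determinant. His formula does not depend on the parity of the number of paths, but his proof passes through Okada's Pfaffian formula and treats the two parities separately. We give a short proof by Gaussian elimination. It rests on an operation on two adjacent columns of a matrix that preserves both sides of the underlying identity for the sum of maximum minors. No Pfaffian, summation formula, or parity distinction is needed. As an application, we recover Okada's formula by the same elimination.
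\end{abstract}

\maketitle

\section{Introduction}\label{section1}

Many counting problems for plane partitions and lozenge tilings can be phrased in terms of nonintersecting paths. Fixed ending points lead to the determinant of Lindstr\"{o}m \cite{L} and Gessel--Viennot \cite{GV}, and free ending points lead to the Pfaffian of Okada \cite{O} and Stembridge \cite{Ste}. Byun \cite{B} found a determinant formula for the second situation as well. We begin with the notation needed to state it.

Fix a locally finite acyclic directed graph $G$ whose edges carry weights in a commutative ring. A path, or a family of paths, is weighted by the product of the weights of its edges, so a path of length zero has weight $1$. We write $\GF[\,\cdot\,]$ for the total weight of a set\footnote{As usual, these sums are assumed to be defined, for instance as finite sums or as formal power series.} and $\mathscr{P}(u,v)$ for the set of directed paths from $u$ to $v$. Let $\mathbf{u}=(u_1,\ldots,u_m)$ and $\mathbf{v}=(v_1,\ldots,v_n)$ be tuples of vertices, with $1\leq m\leq n$. Their \textit{path matrix} is
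\begin{equation*}
    \M(\mathbf{u},\mathbf{v})=\Big[\GF[\mathscr{P}(u_i,v_j)]\Big]_{1\leq i\leq m,\ 1\leq j\leq n}.
\end{equation*}
For $\pi\in S_m$, an element of $\mathscr{P}_0(\mathbf{u}_{\pi},\mathbf{v})$ consists of indices\footnote{When the $v_j$ are distinct, the paths determine the indices.} $j_1<\cdots<j_m$ and pairwise vertex-disjoint paths $P_k\in\mathscr{P}(u_{\pi(k)},v_{j_k})$, $1\leq k\leq m$. We omit $\pi$ when it is the identity. The tuples $\mathbf{u}$ and $\mathbf{v}$ are \textit{compatible} if, whenever $i<j$ and $k<l$, each path from $u_i$ to $v_l$ meets each path from $u_j$ to $v_k$.

The following classical theorem is the only result that we quote in proving Byun's formula. As in \cite{B}, it serves only to translate paths into minors.

\begin{thm}[Lindstr\"{o}m \cite{L}, Gessel--Viennot \cite{GV}]\label{lgv}
If $m=n$, then
\begin{equation*}
    \sum_{\pi\in S_m}\sgn(\pi)\GF[\mathscr{P}_0(\mathbf{u}_{\pi},\mathbf{v})]=\det\M(\mathbf{u},\mathbf{v}).
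\end{equation*}
\end{thm}

Let $U_n$ be the $n\times n$ matrix with $2$ above the diagonal, $1$ on the diagonal, and $0$ below it. The main theorem of \cite{B} reads as follows.

\begin{thm}[Theorem 1.3 in \cite{B}]\label{main}
Let $G$, $\mathbf{u}$, and $\mathbf{v}$ be as above, and put $Z=\M(\mathbf{u},\mathbf{v})$. Then
\begin{equation}\label{emain}
    \Bigg[\sum_{\pi\in S_m}\sgn(\pi)\GF[\mathscr{P}_0(\mathbf{u}_{\pi},\mathbf{v})]\Bigg]^2=\det\big[ZU_nZ^T\big]=\det\big[ZU_n^TZ^T\big].
\end{equation}
If $\mathbf{u}$ and $\mathbf{v}$ are compatible, the left side equals $\GF[\mathscr{P}_0(\mathbf{u},\mathbf{v})]^2$.
\end{thm}

Behind this theorem is an identity for the square of the sum of maximum minors of a matrix (Theorem \ref{minors} below). We know of the following routes to it.
\begin{itemize}
    \item Byun \cite{B} combines Okada's formula, the identity $\Pf^2=\det$, and the fact that adding a symmetric matrix of rank one does not change the determinant of a skew-symmetric matrix of even order. For odd $m$, he first enlarges the matrix.
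    \item Chern et al.\ \cite{C} deduce the identity from a much more general factorization theorem. They use Pfaffian expansions for the determinant of a skew-symmetric matrix plus a matrix of rank one, again separately for even and odd $m$.
    \item The identity also occurs earlier, in another language. The piecewise linear path whose steps are the columns of a real matrix $Z$ has signature matrix $\frac12ZU_nZ^T$ (see \cite{AFS}). For this path, the identity is the formula of Colmenarejo, Galuppi, and Micha\l{}ek \cite{CGM} for the determinant of a signature matrix. Their proof uses axis-parallel paths and Pfaffians. A second proof, by Colmenarejo, Diehl, and Sorea \cite{CDS}, uses the shuffle algebra and representation theory.
\end{itemize}

Our proof needs only the basic properties of determinants. If $a$ and $b$ are adjacent columns of $Z$, we transfer a multiple of $a+b$ from one to the other. This preserves both the sum of maximum minors and the whole matrix $ZU_nZ^T$. Such transfers can clear all but one entry of a row, and induction on $m$ finishes the argument.

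Parts of this argument have precedents. Comparing two sides of an identity under elementary operations is a standard method; see, for example, Schwartz's proof of the Cauchy--Binet formula \cite{Sch}. Guterman and Yurkov \cite[Lemma 3.5]{GY} show that certain row operations preserve the Cullis determinant, which is the alternating sum of the maximum minors of a tall matrix. The assertion about minors in Lemma \ref{slide} is of the same kind, and we claim no novelty for it. The last step of our induction appears, for special axis-parallel paths, in the appendix of \cite{CGM}. What we have not found elsewhere is the use of one operation, preserving both sides, to reduce the whole identity to that step.

The remaining two sections have the following contents.
\begin{itemize}
    \item Section \ref{section2} contains the entire proof: the column operation (Lemma \ref{slide}), the identity for minors (Theorem \ref{minors}), and the deduction of Theorem \ref{main}.
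    \item Section \ref{section3}, which is not needed for Theorem \ref{main}, obtains Okada's formula by the same elimination.
\end{itemize}

\section{The sum of maximum minors and the proof of Theorem \ref{main}}\label{section2}

Let $Z$ be an $m\times n$ matrix with columns $z_1,\ldots,z_n$, where $1\leq m\leq n$. The two quantities to be compared are built from the columns as follows:
\begin{align}
    \sigma(Z)&:=\sum_{j_1<\cdots<j_m}\det(z_{j_1},\ldots,z_{j_m}),\label{esigma}\\
    ZU_nZ^T&=\sum_{j}z_jz_j^T+2\sum_{i<j}z_iz_j^T.\label{egram}
\end{align}

\begin{lem}\label{slide}
Let $a=z_j$ and $b=z_{j+1}$ be adjacent columns of $Z$, let $s=a+b$, and let $t$ be a scalar. Replacing $(a,b)$ by $(a-ts,\,b+ts)$ changes neither $\sigma(Z)$ nor $ZU_nZ^T$.
\end{lem}

\begin{proof}
The replacement fixes $s$. It is therefore enough to examine the terms that involve $a$ or $b$, and to see that they depend only on $s$, on the other columns, and on $a$ modulo multiples of $s$.

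In \eqref{esigma}, the minors containing exactly one of the two columns come in pairs. By adjacency, $a$ and $b$ occupy the same position within a pair, so the pair contributes
\begin{equation*}
    \det(\ldots,a,\ldots)+\det(\ldots,b,\ldots)=\det(\ldots,s,\ldots).
\end{equation*}
A minor containing both columns equals $\det(\ldots,a,s,\ldots)$, which is unaffected by subtracting $ts$ from $a$.

In \eqref{egram}, the terms joining another column $c$ to $a$ or $b$ add up to $2cs^T$ if $c$ is on their left, and to $2sc^T$ if $c$ is on their right. The terms involving only $a$ and $b$ add up to
\begin{equation*}
    aa^T+2ab^T+bb^T=ss^T+as^T-sa^T,
\end{equation*}
which is also unaffected by subtracting $ts$ from $a$.
\end{proof}

We call this replacement a \textit{slide}.\footnote{View the columns as consecutive edges of a polygonal path. A slide moves one vertex parallel to the chord through its two neighbors. In the plane, this is the area-preserving move of Euclid's \textit{Elements}, I.37.}

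\begin{thm}[Theorem 2.4 in \cite{B}]\label{minors}
Every $m\times n$ matrix $Z$ over a commutative ring, with $1\leq m\leq n$, satisfies
\begin{equation}\label{eminors}
    \sigma(Z)^2=\det\big[ZU_nZ^T\big].
\end{equation}
\end{thm}

\begin{proof}
We use induction on $m$. For $m=1$, the right side of \eqref{egram} is $(z_1+\cdots+z_n)^2$, as required. Let $m\geq2$. Both sides of \eqref{eminors} are polynomials with integer coefficients in the entries of $Z$, so it suffices to compare them on a nonempty open set of real matrices. We may thus assume that $Z$ is real and that its last row $(x_1,\ldots,x_n)$ has positive entries. Put $h_j=x_1+\cdots+x_j>0$ and $r=h_n$.

For $j=1,\ldots,n-1$ in turn, slide columns $j$ and $j+1$ with $t=h_j/h_{j+1}$. The $j$-th slide changes the last entries of these two columns from $(h_j,x_{j+1})$ to $(0,h_{j+1})$, so the last row ends up as $(0,\ldots,0,r)$. By Lemma \ref{slide}, neither side of \eqref{eminors} has changed.

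Next, clear the rest of the last column by subtracting multiples of the last row from the other rows. This replaces $Z$ by $LZ$ with $\det L=1$, which again changes neither side. We now have
\begin{equation}\label{eblock}
    Z=\begin{bmatrix}Y&0\\0&r\end{bmatrix}
    \qquad\text{and}\qquad
    ZU_nZ^T=\begin{bmatrix}YU_{n-1}Y^T&*\\0&r^2\end{bmatrix}
\end{equation}
for some $(m-1)\times(n-1)$ matrix $Y$; the second equality holds because $U_n$ is upper triangular with last diagonal entry $1$. Expanding each maximum minor of $Z$ along its last row gives $\sigma(Z)=r\,\sigma(Y)$. Hence, by the induction hypothesis,
\begin{equation*}
    \sigma(Z)^2=r^2\sigma(Y)^2=r^2\det\big[YU_{n-1}Y^T\big]=\det\big[ZU_nZ^T\big].\qedhere
\end{equation*}
\end{proof}

As an illustration, two slides and one row operation give
\begin{equation*}
    \begin{bmatrix}3&1&0\\1&1&1\end{bmatrix}\longrightarrow
    \begin{bmatrix}1&3&0\\0&2&1\end{bmatrix}\longrightarrow
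    \begin{bmatrix}1&1&2\\0&0&3\end{bmatrix}\longrightarrow
    \begin{bmatrix}1&1&0\\0&0&3\end{bmatrix}.
\end{equation*}
All four matrices have $\sigma(Z)=6$. The product $ZU_3Z^T$ is $\left[\begin{smallmatrix}16&18\\6&9\end{smallmatrix}\right]$ for the first three and $\left[\begin{smallmatrix}4&12\\0&9\end{smallmatrix}\right]$ for the last, and both determinants are $36$.

The passage from minors to paths is the usual one, also used in \cite{B}.

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{lgv} to $\mathbf{u}$ and $(v_{j_1},\ldots,v_{j_m})$, and sum over all $j_1<\cdots<j_m$. This gives
\begin{equation*}
    \sum_{\pi\in S_m}\sgn(\pi)\GF[\mathscr{P}_0(\mathbf{u}_{\pi},\mathbf{v})]=\sigma(Z).
\end{equation*}
The first equality in \eqref{emain} is now Theorem \ref{minors}, and the second follows by transposition. Finally, a permutation $\pi$ other than the identity has $\pi(k)>\pi(l)$ for some $k<l$. If $\mathbf{u}$ and $\mathbf{v}$ are compatible, this forces $P_k$ and $P_l$ to meet, so only the identity contributes to the sum.
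\end{proof}

\section{An application to Okada's formula}\label{section3}

Okada's formula, the starting point in \cite{B}, can itself be read off from \eqref{eblock}. Let $E_n$ be the $n\times n$ skew-symmetric matrix with $1$ everywhere above the diagonal. Given $Z$, let $w$ be the sum of its columns and put
\begin{equation*}
    A=ZE_nZ^T=ZU_nZ^T-ww^T.
\end{equation*}
Define
\begin{equation*}
    p(Z)=\Pf(A)\quad\text{for $m$ even},\qquad
    p(Z)=\Pf\begin{bmatrix}A&w\\-w^T&0\end{bmatrix}\quad\text{for $m$ odd}.
\end{equation*}
We use the expansion of a Pfaffian along a row and the rule $\Pf(LXL^T)=\det(L)\Pf(X)$ (see \cite[Section 2]{Ste}).

\begin{thm}[Okada \cite{O}]\label{okada}
Every $m\times n$ matrix $Z$ over a commutative ring, with $1\leq m\leq n$, satisfies $\sigma(Z)=p(Z)$.
\end{thm}

\begin{proof}
For $m=1$, both sides equal $w$. Let $m\geq2$. A slide preserves $w$ and $ZU_nZ^T$, hence also $A$. Replacing $Z$ by $LZ$, with $\det L=1$, replaces $(A,w)$ by $(LAL^T,Lw)$. Both operations therefore preserve $p(Z)$, and as in the proof of Theorem \ref{minors} we may take $Z$ in the form \eqref{eblock}. If $A'$ and $w'$ are the corresponding data for $Y$, then
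\begin{equation*}
    A=\begin{bmatrix}A'&rw'\\-r(w')^T&0\end{bmatrix}
    \qquad\text{and}\qquad
    w=\begin{bmatrix}w'\\r\end{bmatrix}.
\end{equation*}
For even $m$, taking the factor $r$ out of the last row and column gives $p(Z)=r\,p(Y)$. For odd $m$, subtract $r$ times row and column $m+1$ of the bordered matrix from row and column $m$. The only nonzero entry left in row $m$ is $r$, in position $(m,m+1)$, so $p(Z)=r\Pf(A')=r\,p(Y)$. Since $\sigma(Z)=r\,\sigma(Y)$, induction on $m$ completes the proof.
\end{proof}

\end{document}
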